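\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\H{\mathsf H}
\def\e{\mathbf e}

\begin{document}

\title{Jack polynomials, a noncommutative KP hierarchy\\ and affine Yangian of $\mathfrak{gl}(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deform the $\hbar$-dependent KP hierarchy so that the Jack polynomials take the place of the Schur functions. The tau functions have noncommuting coefficients, and the equations are invariant under the affine Yangian of $\mathfrak{gl}(1)$. We prove that the deformation is flat, and that its Pl\"ucker relations are a straightening law in the Jack basis. The tau functions which are monic of degree $n$ in the first time correspond bijectively to homomorphisms from the spherical rational Cherednik algebra of $S_n$. Every Jack polynomial is the leading term of such a tau function, and no other leading terms occur.
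\end{abstract}

\noindent{\bf Keywords:} $\hbar$-KP hierarchy, affine Yangian, Jack polynomials, vertex operators, Pl\"ucker relations, rational Cherednik algebra.

\section{Introduction}

The KP hierarchy links integrable systems to the combinatorics of Young diagrams \cite{MJD}. Three classical facts express this link. In the Schur basis, the hierarchy is the set of Pl\"ucker relations, and these form a straightening law \cite{Ful}. The term of lowest weight of a tau function is a multiple of a Schur function. The tau functions which are monic polynomials in the first time come from the Calogero--Moser system \cite{Kri,Shi,Wil}. We extend all three facts to Jack polynomials.

In \cite{WZW}, N. Wang, C. Zhang and K. Wu studied a hierarchy built from vertex operators containing the Jack parameter $\alpha$. They identified it with the $\hbar$-KP hierarchy of K. Takasaki and T. Takebe \cite{TT}, where $\alpha=\hbar^2$. They also expanded its tau functions in Jack polynomials and wrote the first Pl\"ucker relation in that basis. For $\hbar\neq0$ this hierarchy is KP with rescaled times. Its homogeneous solutions are therefore rescaled Schur functions, and the Jack polynomials serve only as a basis.

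In this paper, we consider the bilinear identity
\begin{equation}\label{bil}
\oint dz\; e^{\xi(x-x',z)/\hbar}\;\tau\big(x-\hbar^{-1}[z^{-1}]\big)\,\tau\big(x'+\hbar^{-1}[z^{-1}]\big)=0,\qquad \alpha=\hbar^2,
\end{equation}
for a series $\tau$ with coefficients in an associative algebra. Up to rescaling, the $\hbar$-KP hierarchy is the single member $\alpha=1$ of this family. At positive rational $\alpha\neq1$ we include the limits of the equations at nearby $\alpha$ (Definition \ref{def}). Our results are the following.
\begin{enumerate}
\item For every $\alpha\ne0$, the coefficients of the general tau function generate a domain which is a flat deformation of the Pl\"ucker ring (Theorem \ref{flat} and Corollary \ref{dom}).
\item For every $\alpha\neq0$, each tau function which is monic of degree $n$ in $x_1$ is the image of one explicit product of Dunkl operators, under a unique homomorphism from the spherical Cherednik algebra (Theorem \ref{poly}).
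\item For $\alpha\notin\Q_{\le0}$, the whole hierarchy is equivalent to a straightening law in the Jack basis, and the leading terms of tau functions are exactly the multiples of Jack polynomials (Theorems \ref{jack} and \ref{straight}).
\end{enumerate}

Several ingredients come from earlier work. Noncommutative tau functions appear in \cite{GKLMM}. The operator in (\ref{bil}) is a Virasoro screening charge. The idea of deforming a bilinear identity by such a charge is due to J.-E. Bourgine and A. Garbali \cite{BG}, who treated the 2d Toda hierarchy and the quantum toroidal algebra; see also \cite{MO} for screening charges and Yangian relations. The spaces $W_k$ of section \ref{s4} are vacuum modules of $W$-algebras \cite{FL}. Their description as intersections is known for generic parameters and in families \cite{FF,BFN}, and their relation to plane partitions is known from \cite{FJMM,Pro1}.

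T. Proch\'azka \cite{Pro2} observed that products of Miura operators give Calogero--Moser Hamiltonians. D. Gaiotto, M. Rap\v c\'ak and Y. Zhou developed this in \cite{GR,GRZ}, and the solution in Theorem \ref{poly}(a) is essentially theirs. S. Tamagni \cite{Tam} noted that products of Miura operators satisfy the undeformed Pl\"ucker relations, and stated a conjecture involving all their matrix elements, which we do not address. Related constructions at $\alpha=1$ are in \cite{MTV,KP}. To our knowledge, the classification in Theorem \ref{poly}(b) and Theorems \ref{jack} and \ref{straight} are new for $\alpha\neq1$.

The paper is organized as follows. Section \ref{s2} defines the hierarchy. Section \ref{s3} gives the facts we need about the affine Yangian and the Jack polynomials. Section \ref{s4} proves flatness. Section \ref{s5} classifies the polynomial tau functions, and section \ref{s6} proves the results on Jack polynomials.

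\section{$\hbar$-dependent KP hierarchy and its deformation}\label{s2}

Fix $\hbar\in\C^\times$ and put
\[
\alpha=\hbar^2,\qquad h_1=\hbar,\qquad h_2=-\hbar^{-1},\qquad \kappa=h_3=\hbar^{-1}-\hbar .
\]
Let $F=\C[p_1,p_2,\dots]$, where $p_n=nx_n$ has weight $n$, and let $F_d$ be the part of weight $d$. For a partition $\mu$, we write $\ell(\mu)$ for its length and $m_i(\mu)$ for the multiplicity of $i$. The Bosons are $a_{-n}=p_n$ and $a_n=\partial_{x_n}$ for $n>0$, with $a_0=0$. Put
\[
a(z)=\sum_n a_nz^{-n-1},\qquad a_+(z)=\sum_{n\ge1}p_nz^{n-1},\qquad \xi(x,z)=\sum_{n\ge1}x_nz^n,
\]
and $[z^{-1}]=(z^{-1},z^{-2}/2,\dots)$.

The $\hbar$-KP hierarchy is the case $\eta=\hbar$ of
\[
\oint dz\; e^{\xi(x-x',z)/\hbar}\,\tau(x-\eta[z^{-1}])\,\tau(x'+\eta[z^{-1}])=0 .
\]
Rescaling the times shows that only $\eta/\hbar$ matters. So (\ref{bil}) is a normal form for this family, and the $\hbar$-KP hierarchy corresponds to $\alpha=1$. Introduce the vertex operators
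\[
V_\pm(z)=\exp\Big(\pm\frac1\hbar\sum_{n\ge1}x_nz^n\Big)\exp\Big(\mp\frac1\hbar\sum_{n\ge1}\frac{\partial_{x_n}}{n}z^{-n}\Big),
\]
which occur in the integral formulas for Jack polynomials \cite{AMOS}. With $Q=\operatorname{Res}_zV_+(z)\otimes V_-(z)$, the identity (\ref{bil}) reads $Q\big(\tau(x)\tau(x')\big)=0$.

The rank of $Q$ can drop at special $\alpha$, so we use a subspace which varies continuously. On $F\otimes F$, write $a(z)$ and $b(z)$ for the currents of the two factors, and set
\[
U_1=a+b=\sum_nA_nz^{-n-1},\qquad U_2=ab+\kappa\,\partial b .
\]
Let $W\subset F\otimes F$ be the smallest subspace which contains $1$ and is stable under the modes of $U_1$ and $U_2$. We have
\begin{equation}\label{vir}
U_2=\tfrac14:\!U_1^2\!:+\tfrac\kappa2\,\partial U_1-T,\qquad T=\tfrac14:\!(a-b)^2\!:+\tfrac\kappa2\,\partial(a-b).
\end{equation}
Here $T=\sum T_nz^{-n-2}$ is a Virasoro field of central charge $1-6\kappa^2$ which commutes with $U_1$. Hence $W$ is spanned by the ordered monomials in $A_{-n}$ $(n\ge1)$ and $T_{-n}$ $(n\ge2)$ applied to $1$.

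\begin{definition}\label{def}
Let $B$ be an associative unital $\C$-algebra. A series $\tau=\sum_\mu c_\mu p_\mu$ with $c_\mu\in B$ is a \emph{tau function} if every weight component of $\tau(x)\tau(x')$ lies in $W\otimes B$.
\end{definition}

Proposition \ref{ker} shows that this is exactly (\ref{bil}) when $\alpha=1$ or $\alpha\notin\Q_{>0}$, and that it is the limiting system otherwise.

We list the first equations. Put $u_n=(x_n-x_n')/2$, so that the Hirota derivative $D_n$ is $\partial_{u_n}$. Up to weight $4$, the monomials in the $T_{-n}$ span the same space as
\[
1,\quad u_1^2+2\kappa u_2,\quad 2u_1u_2+3\kappa u_3,\quad 2u_2^2+3u_1u_3+6\kappa u_4,\quad (u_1^2+2\kappa u_2)^2+6u_1u_3+8\kappa u_4 .
\]
The Hirota equations $P(D)\tau\cdot\tau=0$ are given by the annihilator of this space:
\begin{gather*}
P=D_1,\qquad D_2-\kappa D_1^2,\qquad D_1^3,\qquad 2D_3-3\kappa D_1D_2,\\
(1-\kappa^2)D_1^4+3D_2^2-4D_1D_3,\qquad 3D_1^2D_2-\kappa D_1^4,\qquad 6D_4-12\kappa D_1D_3+\kappa D_1^4 .
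\end{gather*}
The fifth is the deformed KP equation. The second reads
\[
[\partial_{x_2}\tau,\tau]=\kappa\,D_1^2\,\tau\cdot\tau .
\]
For $\kappa\ne0$, commuting coefficients would force $D_1^2\tau\cdot\tau=0$. This is why we allow $B$ to be noncommutative.

\section{Affine Yangian of $\mathfrak{gl}(1)$ and Jack polynomials}\label{s3}

\subsection{Affine Yangian of $\mathfrak{gl}(1)$}

The affine Yangian with parameters $h_1,h_2,h_3$ is generated by $e_0,f_0,\psi_3$ \cite{Pro1}. Let $N=\sum_{n>0}a_{-n}a_n$ be the weight operator. On $F$, the generators $e_0$ and $f_0$ act as $a_{-1}$ and $-a_1$. Up to normalization and a multiple of $N$, the generator $\psi_3$ acts as
\[
E=C-\frac\kappa2\sum_{n>0}(n-1)a_{-n}a_n,\qquad C=\frac12\sum_{m,n>0}(a_{-m}a_{-n}a_{m+n}+a_{-m-n}a_ma_n).
\]
On two Fock modules whose spectral parameters differ by $h_3$, the coproduct \cite{MO,SV} replaces these operators by $A_{-1}$, $-A_1$ and
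\[
\widetilde E=E\otimes1+1\otimes E-\kappa\,N\otimes1-\kappa\sum_{n>0}n\,a_n\otimes a_{-n}.
\]
The next lemma is the Yangian invariance of the hierarchy. It is known in the language of $W$-algebras, and we check it in our conventions.

\begin{lemma}\label{yang}
$W$ is stable under $A_{-1}$, $A_1$ and $\widetilde E$.
\end{lemma}

\begin{proof}
Only $\widetilde E$ needs proof. Let $Z$ be the coefficient of $z^{-3}$ in
\[
:\!\tfrac16U_1^3-\tfrac12U_1U_2\!:\;=\;:\!\tfrac16(a^3+b^3)-\tfrac\kappa2(a+b)\partial b\!: .
\]
The left side shows that $Z$ preserves $W$. The right side gives
\[
Z=C\otimes1+1\otimes C+\frac\kappa2\sum_{n\ne0}(n+1)\,a_{-n}\otimes a_n+\kappa\,(1\otimes N) .
\]
Therefore $\widetilde E=Z-\frac\kappa2\sum_{n>0}(n+1)A_{-n}A_n$.
\end{proof}

\subsection{The Jack polynomials}

Let $J_\lambda$ be the integral form of the Jack polynomial \cite[VI.10]{Mac}, with $p_n$ replaced by $\hbar p_n$, divided by $\hbar^{|\lambda|}$. The coefficient of $p_1^{|\lambda|}$ in $J_\lambda$ is $1$. For example,
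\[
J_{(2)}=p_1^2+\hbar p_2,\qquad J_{(1,1)}=p_1^2-\hbar^{-1}p_2 .
\]
These are multiples of the polynomials $\tilde J_\lambda$ of \cite{WZW}. At $\hbar=1$ we have $J_\lambda=|\lambda|!\,s_\lambda/\dim V_\lambda$, where $s_\lambda$ is the Schur function and $V_\lambda$ is the irreducible module of the symmetric group.

For $\alpha\notin\Q_{\le0}$, the $J_\lambda$ form a basis of $F$ with the following standard properties \cite{Mac}. First,
\[
EJ_\lambda=\sum_{(i,j)\in\lambda}\big((j-1)h_1+(i-1)h_2\big)J_\lambda .
\]
Second, $p_1J_\lambda$ is a combination of the $J_{\lambda+\Box}$ in which every coefficient is nonzero. The eigenvalues of $E$ on these $J_{\lambda+\Box}$ are distinct, since their differences have the form $\pm(r\alpha+s)/\hbar$ with positive integers $r,s$.

Let $W_{r,s}$ be the space of $w\in W$ of weight $r+s$ whose components in $F_{r'}\otimes F$ vanish for $r'>r$. Let $G_{r,s}$ be its projection to $F_r\otimes F_s$, and put $G=\bigoplus G_{r,s}$. Then $G$ and $W$ have the same dimension in each weight.

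\begin{lemma}\label{top}
\begin{enumerate}
\item[(a)] $G$ is stable under $a_{-1}\otimes1$, $1\otimes a_1$ and $E\otimes1+1\otimes E$.
\item[(b)] If $\alpha\notin\Q_{\le0}$ and $J_\sigma\otimes J_\sigma\in G$, then $J_\rho\otimes J_\sigma\in G$ for all $\rho\supset\sigma$.
\item[(c)] Let $\tau$ be a tau function whose coefficients act on a vector space. Suppose that $v\ne0$, $f\in F_n$ and
\begin{equation}\label{lead}
\tau(x)v=f\,v+(\text{terms of weight}>n).
\end{equation}
Then $f\otimes f\in G_{n,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply $A_{-1}$, $A_1$ and $\widetilde E$ to $W_{r,s}$, and keep the component of highest possible weight in the first factor. The operator $N\otimes1$ is a scalar on $G_{r,s}$.

For (b), apply $a_{-1}\otimes1$ to add a box to the first partition, and separate the resulting terms by their eigenvalues. Then repeat.

For (c), choose a linear form $v^*$ with $v^*(v)=1$. The weight $2n$ part of $v^*(\tau(x)\tau(x')v)$ lies in $W$. It has no terms of weight less than $n$ in $x'$, and its term of weight $n$ in $x'$ is $f\otimes f$.
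\end{proof}

When (\ref{lead}) holds with $f\neq0$, we call $f$ a \emph{leading term} of $\tau$.

\section{The Hirota equations and vertex operators}\label{s4}

Let $\A=\bigoplus_k\A_k$ be the algebra generated by symbols $c_\mu$ of degree one, subject to the quadratic relations of Definition \ref{def}. Tau functions with coefficients in $B$ are the same as homomorphisms $\A\to B$. The space $\A_k$ is the graded dual of
\[
W_k=\bigcap_{i=1}^{k-1}F^{\otimes(i-1)}\otimes W\otimes F^{\otimes(k-i-1)}\subset F^{\otimes k}.
\]
In particular, every weight component of $\tau(x^{(1)})\cdots\tau(x^{(k)})$ lies in $W_k\otimes B$.

Let $a^{(i)}$ be the current of the $i$-th factor, and let $[y,z]=\kappa$. Define fields $U_j$ on $F^{\otimes k}$ by the Miura formula
\begin{equation}\label{miura}
\big(y+a^{(1)}(z)\big)\cdots\big(y+a^{(k)}(z)\big)=\sum_{j=0}^kU_j(z)\,y^{k-j}.
\end{equation}
For $k=2$ these are the fields of section \ref{s2}. Multiply the $i$-th and $(i+1)$-th factors of (\ref{miura}) first. The currents $a^{(i)},a^{(i+1)}$ then enter only through the two fields which preserve $W$. So all modes of the $U_j$ preserve $W_k$.

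For $1\le j\le k$ and $m\ge0$, let $U_{j,m}$ be the coefficient of $z^m$ in $U_j(z)$. It raises the weight by $j+m$. For a finite multiset $S$ of pairs $(j,m)$, let $w_S\in W_k$ be the product of the corresponding $U_{j,m}$, in some fixed order, applied to $1$.

We call $(\mu^1,\dots,\mu^k)$ \emph{admissible} if $m_1(\mu^i)\ge\ell(\mu^{i+1})$ for all $i<k$. Let $F^{\le n}$ be the span of the $p_\mu$ with $\ell(\mu)\le n$.

\begin{theorem}\label{flat}
For every $\hbar\in\C^\times$ the following hold.
\begin{enumerate}
\item[(a)] The $w_S$ form a basis of $W_k$, and the admissible products $c_{\mu^1}\cdots c_{\mu^k}$ form a basis of $\A_k$. The generating function of either basis by weight is
\begin{equation}\label{char}
\prod_{n\ge1}(1-q^n)^{-\min(n,k)} .
\end{equation}
\item[(b)] If $(\mu,\nu)$ is not admissible, then $c_\mu c_\nu$ is a linear combination of admissible products $c_\rho c_\sigma$ of the same weight with $\ell(\rho)+\ell(\sigma)\ge\ell(\mu)+\ell(\nu)$. The coefficients are polynomials in $\kappa$.
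\item[(c)] $W_k\cap(F^{\le n})^{\otimes k}$ is spanned by the $w_S$ with $|S|\le n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Order the monomials $p_{\mu^1}\otimes\cdots\otimes p_{\mu^k}$ first by total length. Break ties by comparing $\mu^1$, then $\mu^2$, and so on, where partitions are compared lexicographically by $(\ell,m_1,m_2,\dots)$. This order is compatible with multiplication.

The operator $U_{j,m}$ raises the total length by at most $j$. The part which raises it by exactly $j$ is multiplication by the coefficient of $z^m$ in the $j$-th elementary symmetric polynomial of $a_+^{(1)}(z),\dots,a_+^{(k)}(z)$. The greatest monomial of this coefficient is
\[
p_1^{(1)}\cdots p_1^{(j-1)}\,p_{m+1}^{(j)} .
\]
So the greatest monomial of $w_S$ is the product of these monomials over $S$, with coefficient $1$. In that product, $\mu^i$ has one part $m+1$ for each $(i,m)\in S$, and one further part $1$ for each $(j,m)\in S$ with $j>i$. This is a bijection from multisets to admissible sequences, and $|S|=\ell(\mu^1)$. Hence the $w_S$ are linearly independent, and they are counted by (\ref{char}).

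For $k=2$, the spanning set given after (\ref{vir}) is also counted by (\ref{char}). So the $w_S$ form a basis of $W$, and the greatest monomial of any nonzero element of $W$ is admissible.

For general $k$, take $0\ne w\in W_k$ with greatest monomial $(\mu^1,\dots,\mu^k)$. Take the coefficient of $p_{\mu^l}$ in each factor $l\ne i,i+1$. The result lies in $W$ and has greatest monomial $(\mu^i,\mu^{i+1})$. Thus $(\mu^1,\dots,\mu^k)$ is admissible. Subtracting multiples of the $w_S$ now shows that they span $W_k$. By triangularity, the coefficients of the admissible monomials form a basis of the dual space. This proves (a).

For $k=2$, reduce the basis $w_S$ so that each vector contains exactly one admissible monomial, its greatest one. No division is needed. An element of $W\otimes B$ is the sum of these reduced vectors multiplied by its admissible coefficients. Reading off a non-admissible coefficient gives (b).

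Each $U_{j,m}$ raises the length in each tensor factor by at most one. So $w_S\in(F^{\le n})^{\otimes k}$ when $|S|\le n$. Conversely, the greatest monomial of an element of $W_k\cap(F^{\le n})^{\otimes k}$ belongs to some $w_S$ with $|S|=\ell(\mu^1)\le n$. Subtraction proves (c).
\end{proof}

\begin{proposition}\label{ker}
For all $\alpha$ we have $W\subset\ker Q$. Equality holds if $\alpha=1$ or $\alpha\notin\Q_{>0}$.
\end{proposition}

\begin{proof}
The operator $Q$ acts only on the variables $u_n$, and it commutes with the $A_n$. The field $V_+\otimes V_-$ is primary for $T$, of dimension $\hbar^{-2}-\kappa\hbar^{-1}=1$. Hence $Q$ is a homomorphism of Virasoro modules from $\C[u]$ to the Fock module $\C[u]$ in which the zero mode of $a-b$ is $2/\hbar$. The target has highest weight $1$. Since $Q1=0$, we get $W\subset\ker Q$.

The vector $Qu_1$ is a nonzero constant, so the image contains the highest weight vector. The central charge is $13-6(\alpha+\alpha^{-1})$. By the Kac determinant formula \cite{KR}, the Verma module of highest weight $1$ is reducible only if
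\[
(r-1)\alpha=s+1\quad\text{or}\quad(r+1)\alpha=s-1
\]
for some integers $r,s\ge1$. For $\alpha\notin\Q_{>0}$ it is therefore irreducible. It has the same character as the target, so $Q$ is surjective.

For $\alpha=1$, the operator $Q$ is the raising operator of $\mathfrak{sl}_2$ on the basic module of $\widehat{\mathfrak{sl}}_2$, from $\mathfrak{sl}_2$-weight $0$ to weight $2$. The action is locally finite, so $Q$ is again surjective.

Since $Q$ lowers the weight by one, in both cases $\ker Q\subset F\otimes F$ has generating function $(1-q)\prod_n(1-q^n)^{-2}$. This is (\ref{char}) for $k=2$.
\end{proof}

The relations in Theorem \ref{flat}(b) are polynomial in $\kappa$, and they span all quadratic relations. So at a positive rational $\alpha$, each equation of Definition \ref{def} is a limit of linear combinations of coefficients of (\ref{bil}).

At $\hbar=1$, the fields $U_1,U_2$ are symmetric in the two factors, so $W$ consists of symmetric tensors. Then $\A$ is commutative, and by Proposition \ref{ker} it is the Pl\"ucker ring of the KP hierarchy. Theorem \ref{flat} says that $\A$ is a flat deformation of this ring.

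\section{The polynomial tau functions}\label{s5}

Let $\D_n$ be the algebra generated by $\C[z_1,\dots,z_n]$, the inverses $(z_i-z_j)^{-1}$, and commuting elements $y_1,\dots,y_n$ with $[y_i,z_j]=\kappa\delta_{ij}$. In $\D_n\rtimes S_n$ consider the commuting Dunkl operators
\[
Y_i=y_i+\hbar\sum_{j\ne i}(z_i-z_j)^{-1}s_{ij}.
\]
The rational Cherednik algebra $\H_n$ is generated by the $z_i$, the $Y_i$ and $S_n$. Its relations include
\[
[Y_i,z_j]=h_1s_{ij}\quad(i\neq j),\qquad [Y_i,z_i]=h_3-h_1\sum_{j\ne i}s_{ij}.
\]
Let $\e\in\C S_n$ be the symmetrizing idempotent. We use three facts from \cite{EG}. As a vector space, $\H_n=\C[z]\otimes\C S_n\otimes\C[Y]$. For the filtration by degree in $y$, the spherical algebra $\e\H_n\e$ has associated graded algebra $\C[z,y]^{S_n}$. When $\kappa=0$, symmetric polynomials in the $Y_i$ are central in $\H_n$.

For every polynomial $g$, the map $y_j\mapsto y_j+g(z_j)$ is an automorphism of $\D_n\rtimes S_n$. It sends $Y_j$ to $Y_j+g(z_j)$ and preserves $\H_n$. So the factors of
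\begin{equation}\label{Tn}
\mathcal T_n(x)=\prod_{j=1}^n\big(Y_j+a_+(z_j)\big)\,\e
\end{equation}
commute, and the coefficients of $\mathcal T_n$ lie in $\e\H_n\e$.

We call $\tau$ \emph{monic of degree $n$} if $\tau=x_1^n+\sum_{j<n}b_jx_1^j$ with $b_j\in B[[x_2,x_3,\dots]]$.

\begin{theorem}\label{poly}
Let $\hbar\in\C^\times$ and $n\ge1$.
\begin{enumerate}
\item[(a)] $\mathcal T_n$ is a tau function, monic of degree $n$, and its coefficients generate $\e\H_n\e$.
\item[(b)] Every tau function with coefficients in $B$ which is monic of degree $n$ equals $\varphi(\mathcal T_n)$ for a unique unital homomorphism $\varphi:\e\H_n\e\to B$.
\end{enumerate}
\end{theorem}

Thus the Hirota equations, together with the monic condition, are a presentation of $\e\H_n\e$. At $\hbar=1$ this algebra is the coordinate ring of the Calogero--Moser space \cite{EG}, and we recover the correspondence of \cite{Shi,Wil}.

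\begin{proof}
\emph{Step 1: a solution in $\D_n$.} Following \cite{Pro2,GR}, put
\[
\tau_n(x)=\sum_{\pi}\ \prod_{\{i,j\}\in\pi}\frac1{(z_i-z_j)^2}\ \prod_{j\text{ unmatched}}\big(y_j+a_+(z_j)\big),
\]
where $\pi$ runs over the partial matchings of $\{1,\dots,n\}$. Expand in the region $|z_1|\gg\dots\gg|z_n|$. By Wick's theorem,
\[
\tau_n=\big(y_1+a(z_1)\big)\cdots\big(y_n+a(z_n)\big)\cdot1 .
\]
The factors $y_j+a^{(i)}(z_j)$ and $y_{j'}+a^{(i')}(z_{j'})$ commute when $i\ne i'$ and $j\ne j'$. So in a product of $k$ copies of $\tau_n$ we may group the factors by $j$ instead of by $i$. By (\ref{miura}),
\begin{equation}\label{key}
\tau_n(x^{(1)})\cdots\tau_n(x^{(k)})=\sum_{j_1,\dots,j_n=0}^k\big(U_{j_1}(z_1)\cdots U_{j_n}(z_n)\cdot1\big)\,y_1^{k-j_1}\cdots y_n^{k-j_n}.
\end{equation}
Every coefficient of a monomial in $z,y$ on the right lies in $W_k$. Taking $k=2$, we see that $\tau_n$ is a tau function. Since $U_0=1$, these coefficients include all $w_S$ with $|S|\le n$.

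\emph{Step 2: $\tau_n\e=\mathcal T_n$.} By the automorphisms above, it suffices to prove this at $x=0$. By continuity in $\hbar$, we may assume $\kappa\ne0$. Write
\[
\tau_n(x_1,0,0,\dots)=x_1^n+I_1x_1^{n-1}+\dots+I_n .
\]
For $k=2$, the part of $w_S$ involving only $x_1,x_1'$ is either zero or a product of factors $x_1+x_1'$ and $x_1x_1'$. It is symmetric, so the $I_r$ commute with each other. In particular $I_n$ commutes with
\[
K=I_1^2-2I_2=\sum_iy_i^2-2\sum_{i<j}(z_i-z_j)^{-2},
\]
where $I_2=0$ if $n=1$. Since $\hbar^2+\kappa\hbar=1$, we also have $\sum_iY_i^2\,\e=K\e$.

Write $Y_1\cdots Y_n\e=R\e$ with $R\in\D_n^{S_n}$. Then $R$ commutes with $K$ as well. Both $R$ and $I_n$ have symbol $y_1\cdots y_n$, and both are homogeneous of degree $-n$ for $\deg z_i=1$, $\deg y_i=-1$.

We now use Berezin's argument. If $R\ne I_n$, the symbol $\sigma(z,y)$ of $R-I_n$ has degree $d<n$ in $y$, and hence degree $d-n<0$ in $z$. It Poisson commutes with $\sum y_i^2$, so $\sigma(z+ty,y)=\sigma(z,y)$. For generic $y$, a suitable $t$ moves any point $z$ off the diagonals. Thus $\sigma$ has no poles. It is then a polynomial of negative degree in $z$, which is impossible. So $R=I_n$.

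The map $X\mapsto X\e$ is an injective homomorphism on $\D_n^{S_n}$. We identify $\tau_n$ with $\mathcal T_n$ from now on.

\emph{Step 3: generation.} The symbols of the coefficients of $\tau_n$ are the coefficients of $\prod_j(y_j+a_+(z_j))$. Shifting $p_1$ and using Newton's identities, we see that the algebra they generate contains the coefficients of $\sum_j(y_j+a_+(z_j))^m$ for all $m$. The terms linear in $p$ give all the sums $\sum_jy_j^rz_j^s$. These generate $\C[z,y]^{S_n}$ by Weyl's theorem \cite{Weyl}. This proves (a), and the uniqueness in (b).

\emph{Step 4: a bound on the length.} Let $\tau=\sum c_\mu p_\mu$ be a tau function which is monic of degree $n$. Then $c_{(1^n)}=1$, and $c_\mu=0$ for every other $\mu$ with $m_1(\mu)\ge n$. We claim that $c_\nu=0$ whenever $\ell(\nu)>n$.

Put $\varepsilon(\nu)=|\nu|-\ell(\nu)$. If the claim fails, choose a counterexample $\nu$ with $\varepsilon(\nu)$ minimal, and then with $\ell(\nu)$ maximal. The maximum exists because $\ell(\nu)\le\varepsilon(\nu)+m_1(\nu)\le\varepsilon(\nu)+n$.

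The pair $((1^n),\nu)$ is not admissible. Apply Theorem \ref{flat}(b) to $c_\nu=c_{(1^n)}c_\nu\ne0$. We obtain $\rho,\sigma$ with $c_\rho\ne0$ and
\[
m_1(\rho)\ge\ell(\sigma),\qquad \ell(\rho)+\ell(\sigma)\ge n+\ell(\nu),\qquad |\rho|+|\sigma|=n+|\nu| .
\]
The last two conditions give $\varepsilon(\rho)\le\varepsilon(\nu)$. The first two give $\ell(\rho)>n$. Hence $\rho\neq(1^n)$, so $\ell(\sigma)\le m_1(\rho)<n$ and $\ell(\rho)>\ell(\nu)$. This contradicts the choice of $\nu$.

\emph{Step 5: the homomorphism.} Take any noncommutative polynomial relation among the coefficients of $\tau_n$. The coefficient of $p_1^n$ is $1$ in both $\tau_n$ and $\tau$, so we may make the relation homogeneous of some degree $k$. It is then a linear form on $F^{\otimes k}$ which annihilates the left side of (\ref{key}).

By Step 1, this form annihilates all $w_S$ with $|S|\le n$. By Theorem \ref{flat}(c), it annihilates $W_k\cap(F^{\le n})^{\otimes k}$. By Step 4, the weight components of $\tau(x^{(1)})\cdots\tau(x^{(k)})$ lie in this space tensored with $B$. So the coefficients of $\tau$ satisfy the same relation, and $\varphi$ exists.
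\end{proof}

\begin{corollary}\label{dom}
A homogeneous polynomial identity holds for the coefficients of all $\mathcal T_n$ if and only if it follows from the hierarchy. The algebra $\A$ is a domain.
\end{corollary}

\begin{proof}
A nonzero element of $\A_k$ is nonzero on some $w_S$. By (\ref{key}), its value on $\tau_n$ is nonzero for all $n\ge|S|$. The second assertion follows because $\A$ is graded and each $\D_n$ is a domain.
\end{proof}

\section{The Jack polynomials and the Pl\"ucker relations}\label{s6}

For $|\lambda|=n$, let $M(\lambda)=\C[z]\otimes V_\lambda$ be the standard $\H_n$-module, in which the $Y_i$ annihilate $1\otimes V_\lambda$. It is graded by the degree in $z$. The character of $\e M(\lambda)$ is $s_\lambda(1,q,q^2,\dots)$, so its lowest nonzero component is one-dimensional. Let $v_\lambda$ span that component. This vector does not depend on $\hbar$.

\begin{theorem}\label{jack}
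For every $\hbar\in\C^\times$ and every partition $\lambda$ of $n$,
\[
\mathcal T_n(x)\,v_\lambda=J_\lambda\,v_\lambda+(\text{terms of weight}>n).
\]
\end{theorem}

\begin{proof}
The coefficient of $p_\mu$ in $\mathcal T_n$ has degree $|\mu|-n$. It annihilates $v_\lambda$ if $|\mu|<n$, and multiplies it by a scalar if $|\mu|=n$. So (\ref{lead}) holds with some $f_\lambda\in F_n$. The coefficients of $f_\lambda$ are Laurent polynomials in $\hbar$, and the coefficient of $p_1^n$ is $1$. It suffices to prove $f_\lambda=J_\lambda$ for real $\hbar$ near $1$.

\emph{Step 1: $\hbar=1$.} Here $\kappa=0$. The product $\prod_j(Y_j+a_+(z_j))$ is the image of the central element $Y_1\cdots Y_n$ under an automorphism. So its coefficients are central, and those of degree zero can be evaluated on $1\otimes V_\lambda$. For $u\in V_\lambda$ we claim that
\begin{equation}\label{cyc}
\prod_{j=i}^n\big(Y_j+a_+(z_j)\big)(1\otimes u)=\sum_{\sigma}\ \prod_{\text{cycles }\Gamma\text{ of }\sigma}a_+[z_\Gamma]\otimes\sigma u .
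\end{equation}
Here $\sigma$ runs over the permutations of $\{i,\dots,n\}$, and $a_+[z_\Gamma]$ is the divided difference of $a_+$ at the points $z_j$, $j\in\Gamma$.

We use descending induction on $i$. If $g$ depends only on $z_{i+1},\dots,z_n$, then
\[
Y_i(g\otimes u)=\sum_{j>i}\frac{s_{ij}g-g}{z_i-z_j}\otimes s_{ij}u .
\]
The $j$-th term inserts $i$ next to $j$ in its cycle, and adds the point $z_i$ to the corresponding divided difference. The term $a_+(z_i)$ makes $i$ a fixed point. This proves (\ref{cyc}).

At $z=0$ we have $a_+[z_\Gamma]=p_{|\Gamma|}$. Taking $i=1$ and using the Frobenius formula, we get
\[
f_\lambda=\frac1{\dim V_\lambda}\sum_{\sigma\in S_n}\chi^\lambda(\sigma)\,p_{\text{type}(\sigma)}=\frac{n!\,s_\lambda}{\dim V_\lambda}=J_\lambda .
\]

\emph{Step 2: two dimension bounds.} At $\hbar=1$, an element of $W$ is a symmetric tensor annihilated by the Pl\"ucker quadrics. By the classical straightening law \cite{Ful}, it is determined by its coefficients at $s_\rho\otimes s_\sigma$ with $\rho\supset\sigma$. For an element of $W_{n,n}$ or $W_{n,n-1}$, only those with $|\rho|=n$ can be nonzero. Hence
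\begin{equation}\label{bound}
\dim W_{n,s}\le\#\{(\rho,\sigma):\rho\supset\sigma,\ |\rho|=n,\ |\sigma|=s\},\qquad s=n,\ n-1 .
\end{equation}
The basis $w_S$ of $W$ depends continuously on $\hbar$, and $W_{n,s}$ is the kernel of a fixed projection on the weight $n+s$ part of $W$. So (\ref{bound}) remains true near $\hbar=1$. The same bounds then hold for $G_{n,s}$.

\emph{Step 3: induction on $n$.} The case $n=0$ is trivial, with $\mathcal T_0=1$. Let $\hbar$ be near $1$. By Step 1, the $f_\lambda$ with $|\lambda|=n$ form a basis of $F_n$. By Lemma \ref{top}(c) and (\ref{bound}), the tensors $f_\lambda\otimes f_\lambda$ form a basis of $G_{n,n}$. Lemma \ref{top}(a) gives
\[
Ef_\lambda\otimes f_\lambda+f_\lambda\otimes Ef_\lambda\in\operatorname{span}\{f_\nu\otimes f_\nu\}.
\]
Expanding $Ef_\lambda$ in the basis $f_\nu$ shows that $f_\lambda$ is an eigenvector of $E$.

By the induction hypothesis and Lemma \ref{top}(c), we have $J_\sigma\otimes J_\sigma\in G$ for $|\sigma|=n-1$. By Lemma \ref{top}(b) and (\ref{bound}), the tensors $J_{\sigma+\Box}\otimes J_\sigma$ form a basis of $G_{n,n-1}$. This space contains $f_\lambda\otimes a_1f_\lambda$, and $a_1f_\lambda\ne0$.

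Choose $\sigma$ such that $J_\sigma$ occurs in $a_1f_\lambda$. Then every $J_\rho$ occurring in $f_\lambda$ has $\rho=\sigma+\Box$. These $J_\rho$ have distinct eigenvalues for $E$, so only one occurs. Comparing the coefficients of $p_1^n$ gives $f_\lambda=J_\rho$. Finally $\rho=\lambda$ by Step 1 and continuity.
\end{proof}

We can now give the Pl\"ucker relations in the Jack basis in all weights.

\begin{theorem}\label{straight}
Let $\alpha\notin\Q_{\le0}$, and write $\tau=\sum_\lambda\gamma_\lambda J_\lambda$ with $\gamma_\lambda\in B$.
\begin{enumerate}
\item[(a)] There are unique numbers $r_{\lambda\mu}^{\rho\sigma}$, depending only on $\hbar$, such that $\tau$ is a tau function if and only if
\begin{equation}\label{pl}
\gamma_\lambda\gamma_\mu=\sum_{\substack{\rho\supset\sigma,\ \ |\rho|>|\lambda|\\ |\rho|+|\sigma|=|\lambda|+|\mu|}}r_{\lambda\mu}^{\rho\sigma}\,\gamma_\rho\gamma_\sigma\qquad\text{for all }\lambda\not\supset\mu .
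\end{equation}
\item[(b)] The products $\gamma_{\lambda^1}\cdots\gamma_{\lambda^k}$ with $\lambda^1\supset\dots\supset\lambda^k$ form a basis of $\A_k$. They are indexed by the 3D Young diagrams with at most $k$ layers.
\item[(c)] The leading terms of tau functions are exactly the nonzero multiples of the Jack polynomials.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{jack} and Lemma \ref{top}(b),(c), the space $G$ contains $J_\rho\otimes J_\sigma$ for all $\rho\supset\sigma$. By MacMahon's formula \cite[\S7.20]{Stan}, the 3D Young diagrams with at most $k$ layers are counted by (\ref{char}). Taking $k=2$ and using Theorem \ref{flat}(a), we obtain
\begin{equation}\label{G}
G=\operatorname{span}\{J_\rho\otimes J_\sigma:\rho\supset\sigma\}.
\end{equation}
Lift these tensors to $W$, and eliminate the nested pairs from the lower terms. This gives a basis of $W$ of the form
\[
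w_{\rho\sigma}=J_\rho\otimes J_\sigma+\sum_{\lambda\not\supset\mu,\ |\lambda|<|\rho|}r_{\lambda\mu}^{\rho\sigma}\,J_\lambda\otimes J_\mu ,\qquad\rho\supset\sigma .
\]
Thus $\tau$ is a tau function if and only if $\tau(x)\tau(x')=\sum_{\rho\supset\sigma}\gamma_\rho\gamma_\sigma\,w_{\rho\sigma}$. Comparing coefficients gives (\ref{pl}).

Apply (\ref{pl}) to two adjacent factors of a product $\gamma_{\lambda^1}\cdots\gamma_{\lambda^k}$. This increases $(|\lambda^1|,\dots,|\lambda^k|)$ lexicographically and preserves the total weight, so the process terminates. Hence the nested products span $\A_k$. They are counted by (\ref{char}), so they form a basis. This proves (b), and also the uniqueness in (a).

If $f$ is a leading term of weight $n$, then $f\otimes f\in G_{n,n}$. By (\ref{G}), this space is spanned by the $J_\lambda\otimes J_\lambda$ with $|\lambda|=n$. So only one Jack polynomial occurs in $f$. Conversely, every nonzero multiple of $J_\lambda$ is a leading term, by Theorem \ref{jack} and rescaling of $\mathcal T_n$.
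\end{proof}

The numbers $r_{\lambda\mu}^{\rho\sigma}$ are found in each weight by row reduction of the explicit vectors $w_S$. We do not have a closed formula for them. For example, in weight $2$ the space $W$ is spanned by
\[
(p_1+p_1')^2,\qquad p_2+p_2',\qquad p_1p_1'+\kappa p_2',
\]
and (\ref{pl}) becomes
\[
[\gamma_\emptyset,\gamma_{(2)}]=-[\gamma_\emptyset,\gamma_{(1,1)}]=\frac{1-\alpha}{1+\alpha}\Big(\gamma_{(1)}^2-2\gamma_{(2)}\gamma_\emptyset-2\gamma_{(1,1)}\gamma_\emptyset\Big).
\]
At $\hbar=1$, the relations (\ref{pl}) say that the coefficients commute and obey the classical straightening law. After rescaling the times, this case is the $\hbar$-KP hierarchy of \cite{WZW}.

\end{document}
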